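# The two-quantifier theory of ceers is undecidable, and the exact degree of every quantifier fragment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrews, Schweber and Sorbi proved that the theory of the partial order of ceers is equivalent to true arithmetic. We show that for every n ≥ 2 its Σₙ fragment is Σ⁰ₙ₊₃-complete. In particular, the ∀∃-theory is undecidable, of degree **0**⁽⁵⁾. The same holds for the dark ceers, and for both structures modulo the finite ceers. This answers three questions of those authors.

## 1. Introduction

A *ceer* is a computably enumerable equivalence relation on ω. Write X ≤ Y if some computable f satisfies x X y ⇔ f(x) Y f(y). Write X ≼ Y if X ≤ Y ⊕ Id_m for some m, where ⊕ is disjoint sum and Id_m has m classes. A ceer is *dark* if it has infinitely many classes but no infinite c.e. *transversal*, that is, no infinite c.e. set of pairwise inequivalent numbers.

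The ≤-degrees of all ceers and of the dark ceers form the posets **Ceers** and **Dark**. Their ≼-degrees form **Ceers**/I and **Dark**/I. For a poset D, let Thₙ(D) be the set of true prenex sentences in the language {≤} with n alternating quantifier blocks, beginning with ∃.

**Previous results.** Andrews, Lempp, Miller, Ng, San Mauro and Sorbi [1] proved that Th₃(**Ceers**) is undecidable. Andrews, Schweber and Sorbi [2] proved that the full theories of these four posets, and of the two corresponding posets of light ceers, are equivalent to true arithmetic. Their interpretation gives an unspecified k such that Th_{k+m}(**Ceers**) computes ∅⁽ᵐ⁾ for all m.

Later work treats initial segments [4] and the theory of all equivalence relations [5]. To my knowledge, the bounds of [1, 2] have remained the best for quantifier fragments.

**Theorem.** *Let D be any of* **Ceers**, **Dark**, **Ceers**/I, **Dark**/I. *For every n ≥ 2, the set Thₙ(D) is Σ⁰ₙ₊₃-complete under many-one reducibility, uniformly in n. The set Th₁(D) is decidable.*

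The last assertion is easy and is included for completeness. By uniformity, the theorem implies the equivalence with true arithmetic for these four posets. It also answers the first three open questions of [2].

1. The three-quantifier theory of **Ceers** has degree **0**⁽⁶⁾.
2. The least n for which the n-quantifier theory is undecidable is 2.
3. The least k as above is 1. For no k is Th_{k+m}(**Ceers**) ≡_T ∅⁽ᵐ⁾ for all m.

For comparison, the two-quantifier theory of the poset of Turing degrees is decidable (Lerman, Shore), and becomes undecidable when join and jump are added [6]. We make no claim about the two posets of light ceers.

**Method.** We use *markers*: ceers that can be glued to an unrelated ceer E at essentially only one of their classes. Quantifying over upper bounds of E and a marker amounts to quantifying over classes of E. An atomic formula c ≤ y hides a further existential quantifier. Universal poset formulas can therefore express ∀∃ properties of a structure coded in E. They can also force certain sets to be finite, which makes a coded model of arithmetic standard. The idea of distinguishing a disjoint sum from a one-point gluing comes from [2].

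We use three published facts.

* **(F1)** [3, Theorem 3.3 and its proof.] For every non-universal ceer R there are infinitely many pairwise ≤-incomparable dark ceers A ≰ R such that every c.e. set meeting infinitely many A-classes meets all of them.
* **(F2)** There are maximal sets of infinitely many Turing degrees, since every high c.e. degree contains one (Martin; see [7]). A coinfinite c.e. set M is *maximal* if every c.e. set contains finitely many or almost all elements of ω∖M.
* **(F3)** (Post; see [7].) There is a c.e. set B that meets every infinite c.e. set and has at most r elements ≤ 2r, for each r.

## 2. Ceers modulo finite ceers

We allow a ceer to have any c.e. domain. Its classes are its *points*. The words finite, cofinite and "almost all" refer to points unless stated otherwise.

A *c.e. subset* is a set of points whose union is c.e.; it is itself a ceer. An *embedding* is an injection on points induced by a partial computable function. It is an isomorphism onto a c.e. subset, because its inverse can be found by search. An injection that is computable on each of finitely many c.e. subsets covering its domain is an embedding.

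An *almost embedding* X ⇢ Y is an embedding of a cofinite c.e. subset of X into Y. Almost embeddings compose, and one exists exactly when X ≼ Y. Write X ≈ Y if X ≼ Y ≼ X. The finite ceers form the least degree 0.

Call X and Y *orthogonal*, written X ⊥ Y, if all their common ≼-lower bounds are finite. Their images under almost embeddings into a third ceer then have finite intersection. A finite union of c.e. subsets orthogonal to Y is orthogonal to Y.

A point p of X is *isolated* if X∖{p} is c.e., and *essential* otherwise. A cofinite c.e. subset of X contains every essential point of X and has exactly the same essential points. Thus almost embeddings are defined at essential points, and they send them to essential points.

Call X *thin* if it is infinite and each of its c.e. subsets is finite or cofinite.

**Lemma 1.**

(a) *Thin ceers are dark and have minimal nonzero ≼-degree. An isomorphism between infinite c.e. subsets of thin ceers X and Y maps the essential points of X onto those of Y.*

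(b) *If X has minimal nonzero ≼-degree and has an essential point, then X is thin.*

*Proof.* (a) An infinite c.e. transversal could be split into two infinite c.e. parts, contradicting thinness. The other assertions hold because infinite c.e. subsets are cofinite.

(b) If X were not dark, minimality would give X ≼ Id, where Id is equality on ω. This is impossible, since Id has no essential points.

Suppose W is an infinite, coinfinite c.e. subset of X. By minimality there is an almost embedding X ⇢ W. Send the finitely many points outside its domain to distinct points outside W. This gives a non-surjective self-embedding of X. The orbit of an omitted point yields an infinite c.e. transversal, a contradiction. (This is the self-fullness argument of [3].) ∎

A *marker* is a thin ceer S with exactly one essential point o. An *S-extension* of C is either C ⊕ S or its quotient identifying o with one point of C. In the second case we say that S is *attached* at that point. Attaching S at an isolated point gives a ceer ≈ C ⊕ S.

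**Lemma 2.** *Let S be a marker.*

(a) *If C ⊥ S, every upper bound of C and S lies above an S-extension of C.*

(b) *If C ≼ C′, every S-extension of C lies below an S-extension of C′.*

*Proof.* (a) The images of C and S have finite intersection. Delete from S the isolated points mapped into that intersection. The remaining images meet at most in the image of o.

(b) Let f: C ⇢ C′. If S is attached at p ∈ dom f, attach it at f(p). Otherwise use C′ ⊕ S. ∎

Two degrees form a *two-bound pair* if they have incomparable upper bounds w, w′ such that each of their upper bounds is above w or w′.

**Lemma 3.** *Orthogonal markers form a two-bound pair. Conversely, suppose any two members of a family of at least two distinct minimal nonzero ≼-degrees form a two-bound pair. Then all but at most one are degrees of markers.*

*Proof.* Let S and T be orthogonal thin ceers. For f: S ⇢ Y and g: T ⇢ Y, let ν(f,g) count the pairs (p,q) of essential points with f(p) = g(q). Composing with an almost embedding of Y preserves ν.

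Form Y_m from S ⊕ T by identifying m distinct essential points of S with m distinct essential points of T, when these exist. By orthogonality and Lemma 1(a), every S ⇢ Y_m permutes the essential points of S, and similarly for T. So every pair of almost embeddings into Y_m has ν = m. Hence no upper bound of S and T lies below both Y_m and Y_{m′} when m ≠ m′.

For markers, Y₀ and Y₁ therefore witness the two-bound property, by Lemma 2(a). If S and T both have at least two essential points, then Y₀, Y₁, Y₂ refute it.

Finally, suppose S ⊥ T and S has no essential point. Deleting the finite overlap from S shows that S ⊕ T is their least upper bound, so they do not form a two-bound pair. Thus every member of the given family has an essential point and is thin by Lemma 1(b). At most one has more than one essential point. ∎

An *atom* is a thin ceer with the following property.

> (∗) If a partial computable function is defined and constant on each of almost all classes, then it has the same value on almost all classes.

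**Lemma 4.** *There are infinitely many pairwise orthogonal atoms all of whose points are essential. For each m ≥ 1, there are infinitely many pairwise orthogonal atoms with exactly m essential points and whose other classes are finite sets.*

*Proof.* In a ceer from (F1), every infinite c.e. subset is the whole ceer. So the ceer is thin and all its points are essential. Incomparable such ceers are orthogonal. If g is constant on the class of c, then {x : g(x)↓ ≠ g(c)} misses that class and therefore meets only finitely many classes. This proves (∗).

For the second assertion we adapt Friedberg's splitting construction. Let M be maximal, enumerated one element per stage. The domain of our ceer H is ω together with new elements h₁,…,h_m. Effectively list the following *tasks* (U,t):

* (W_r, h_l), for all r and all l ≤ m;
* (U_{r,c}, c), for r < c, where U_{r,c} = {x : φ_r(x)↓ ≠ φ_r(c)↓}.

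Suppose x enters M at stage s. Among the first s tasks, find the first unserved (U,t) such that x has already appeared in U and, if t is a number, t < x and t ∉ M_s. Serve it by drawing an arrow x → t. If there is none, draw x → h₁.

Let H be generated by the arrows. Each class has a unique *root*, which is some h_l or an element of ω∖M.

Every task (U,t) with U∖M infinite and t ∉ M is served. Otherwise, from some stage on, no number enters M after appearing in U. Then U∖M is an infinite c.e. set, contradicting maximality.

A root c ∈ ω∖M receives at most c arrows. When x sends an arrow, only finitely many elements have a path to x. They all lie in M, so neither they nor x receive later arrows. Thus the class of c is a finite set, and is isolated.

An infinite c.e. subset of H contains infinitely many roots. It therefore contains almost all roots, by maximality, and every h_l, by the first kind of task. So H is thin, and its essential points are the classes of the h_l.

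For (∗), let φ_r be the function restricted to ω. Choose a root c > r on whose class it is defined and constant. If (∗) fails, U_{r,c}∖M is infinite. Serving (U_{r,c}, c) then contradicts constancy on the class of c.

Following arrows shows H ≤_T M. Conversely, x ∈ M exactly when x is equivalent to a smaller number or to some h_l. So H ≡_T M. Maximal sets of different Turing degrees thus give ≈-inequivalent, hence orthogonal, atoms. Apply (F2). ∎

## 3. Preparing an arithmetical sentence

Fix n ≥ 2 and a Σ⁰ₙ₊₃ sentence σ. Write it as

  σ = ∃a₁ ∀a₂ … Q aₙ₋₁ ±θ(a₁,…,aₙ₋₁), where θ = ∀aₙ ∃aₙ₊₁ ψ(a₁,…,aₙ₊₁).

Here ψ is Π⁰₂, and ±θ means θ for even n and ¬θ for odd n. Replace each a_j in ψ by its first coordinate under a pairing function. Every value of a_j is now interchangeable with infinitely many others. We call this *padding*.

Take the finite theory PA⁻ of nonnegative parts of discretely ordered rings, together with the definitions

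  Zero(a) ↔ a = 0,  Suc(a,b) ↔ b = a+1,  L(a,b) ↔ b ≤ a ≤ 2b,  R(ā) ↔ ψ(ā).

Skolemize subformula by subformula to make the theory universal. In the standard model, least-witness Skolem functions are ∅″-computable, since ψ is Π⁰₂. Next replace functions by their graphs. Using extra variables and equalities, arrange that no atomic formula repeats a variable.

We effectively obtain a finite relational theory Φ, with a ∅″-computable standard model 𝔑, whose axioms have two forms:

* *clauses*: universally quantified disjunctions of literals;
* *totality axioms* ∀x̄ ∃x_j α, where α is atomic and x̄ lists its variables other than x_j.

Choose k ≥ n+1, at least three times every arity (including that of equality), so that Φ uses only x₁,…,x_k. From now on, atomic formulas have distinct variables from this list. Write J(λ) for the set of indices of the variables in a literal λ.

Add to Φ all instances of the following axioms, which hold in 𝔑:

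* symmetry and transitivity of equality, on distinct variables;
* the clauses saying that each r-ary relation respects equality, on 2r distinct variables;
* ∀x_i ∃x_j (x_i = x_j) for i ≠ j, and ∃x_i Zero(x_i).

A *sorted structure* consists of nonempty sets Ω₁,…,Ω_k and, for each atomic formula α, an arbitrary subset of ∏_{i∈J(α)} Ω_i interpreting α. This applies to equalities as well. The variable x_i ranges over Ω_i. The next lemma is a standard device from algebraic logic.

**Lemma 5.** *For every sorted structure satisfying Φ, there are an ordinary model 𝔐 of Φ and surjections* val: Ω_i → 𝔐 *that preserve and reflect all atomic formulas.*

*Proof.* Call elements of different sorts *adjacent* if the corresponding equality holds. Every element has a neighbour in each other sort, and adjacency is transitive across three distinct sorts.

Suppose a and a′ have the same sort and a common neighbour b. Let c be any neighbour of a′. If b and c have different sorts, transitivity makes c adjacent to b, and then to a. Otherwise choose a neighbour d of a′ in a third sort. By the first case, d is adjacent to a, so we can use d in place of b. Thus a and a′ have the same neighbours.

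Consequently "adjacent, or of the same sort with the same neighbours" is an equivalence relation. Each of its classes meets every sort. Let 𝔐 be the set of classes and val the quotient map.

Interpret each r-ary relation using representatives from r distinct sorts. Any two choices can be compared with a third whose sorts are disjoint from both, because k ≥ 3r. The congruence clauses show that the choice does not matter. The axioms transfer to 𝔐 by surjectivity. ∎

## 4. The poset formulas

Let 𝒫 be **Ceers**/I or its initial segment **Dark**/I ∪ {0}. Finite unions of dark or finite c.e. subsets are dark or finite. So 𝒫 is closed under our gluings, and Lemma 3 holds in 𝒫.

We temporarily use a constant for 0. Then x ⊥ y is a universal formula. So is mub(z; x, y), which says that z is a minimal upper bound of x and y.

The formula Code has free variables e, s_i and d_i (1 ≤ i ≤ k), together with the following *tests*. Each test has a *support*.

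| Test | Support |
|---|---|
| v_i, u_i, u′_i | {i} |
| c_λ, for each literal λ | J(λ) |
| c_{α,j}, for α atomic and j ∈ J(α) | J(α)∖{j} |
| p_i, q_i, w_i, for i < k | {i,k} |
| z_π, for each excluded pair π | ∅ |

Put ℓ_i = c_{L(x_i,x_k)}. The *excluded pairs* are

  (u_i, v_i), (u′_i, v_i), (c_α, c_{¬α}), (p_i, ℓ_i), (q_i, ℓ_i), (w_i, ℓ_i).

Let Out_i(y) abbreviate u_i ≤ y ∨ u′_i ≤ y. For J ⊆ {1,…,k}, let Cover(J, χ) be

  ∀y [ (e ≤ y ∧ ⋀_{i∈J} s_i ≤ y) → (⋁_{i∈J} Out_i(y) ∨ χ(y)) ].

**Code** is the conjunction of the following universal conditions.

**(C1)**
* The degrees e, s₁,…,s_k are pairwise orthogonal.
* Each test is orthogonal to s_j for every j outside its support.
* d_i ≰ s_i, d_i ⊥ e, and d_i ⊥ s_j for j ≠ i.
* w_i ⊥ e, and 0 is the only common lower bound of p_i, q_i and e.
* v_i ≤ c_λ for i ∈ J(λ).

**(C2)** mub(c_α; c_{α,j}, s_j), for each atomic α and j ∈ J(α).

**(C3)** For each excluded pair π = (t,t′), we have z_π ≰ e and

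  ∀y [ t, t′ ≤ y → (z_π ≤ y ∨ ⋁_i d_i ≤ y) ].

**(C4)** For each clause λ₁ ∨ … ∨ λ_r of Φ, we have Cover(⋃_l J(λ_l), ⋁_l c_{λ_l} ≤ y). For each totality axiom ∀x̄ ∃x_j α, we have Cover(J(α)∖{j}, c_{α,j} ≤ y).

**(C5)** For each i < k,

  ∀y [ e, s_i, s_k ≤ y → (Out_k(y) ∨ ℓ_i ≤ y ∨ w_i ≤ y ∨ (p_i ≤ y ∧ q_i ≤ y)) ].

Define two more universal formulas:

  Step_j(y,y′) := mub(y′; y, s_j) ∧ ¬Out_j(y′),

  Θ(y) := ∀y′ [ y, sₙ ≤ y′ → (Outₙ(y′) ∨ c_{R(x₁,…,xₙ₊₁), n+1} ≤ y′) ].

Put Γₙ₋₁ = ±Θ, with the same sign as in σ. For j = n−1,…,1, put

  Γ_{j−1}(y) := ∃y′ (Step_j(y,y′) ∧ Γ_j(y′)) if j is odd,

  Γ_{j−1}(y) := ∀y′ (Step_j(y,y′) → Γ_j(y′)) if j is even.

The formula Γₙ₋₂ is Σ₂ for even n and Π₂ for odd n. Each further step adds one block. So Γ₀ is Σₙ.

## 5. Every code built on markers is correct

Let S₁,…,S_k be markers with essential points o_i, and suppose E, S₁,…,S_k are pairwise orthogonal. Let Ω consist of the points of E and infinitely many additional *free positions*.

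For a partial assignment ā: J → Ω, form E[ā] from E ⊕ ⨁_{i∈J} S_i as follows. Identify o_i with a_i if a_i is a point of E, and identify o_i with o_j if a_i = a_j.

For j ∉ J, the S_j-extensions of E[ā] are, up to ≈, exactly the ceers E[ā, j↦a]. This is because every point of S_i other than o_i remains isolated in E[ā]. Orthogonality and Lemma 2 now give:

* **(P1)** If C ⊥ S_j and C ≼ E[ā, j↦a], then C ≼ E[ā].
* **(P2)** Every upper bound of E[ā] and S_j lies above some E[ā, j↦a].
* **(P3)** If C ≼ E[ā], every S_j-extension of C lies below some E[ā, j↦a].

**Proposition 6.** *Suppose* Code *holds in 𝒫 and each s_i is the degree of a marker S_i. Then Γ₀(e) holds if and only if σ is true.*

*Proof.* Let E represent e. We identify the other degrees with chosen representatives. By (P1), whether a test is below E[ā] depends only on the restriction of ā to its support.

**Step 1: a model of Φ.** No E[ā] bounds both members of an excluded pair. Otherwise, by (C3), it would bound z_π or some d_i. The orthogonality conditions would then give z_π ≼ E or d_i ≼ S_i, both of which are forbidden.

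Let Ω_i = {a ∈ Ω : ¬Out_i(E[i↦a])}. If c_λ ≼ E[ā] and i ∈ J(λ) ∩ dom ā, then v_i ≼ E[ā], and so a_i ∈ Ω_i.

By (C2) and Lemma 2(a), c_α is equivalent to an S_j-extension of c_{α,j}. So for j ∉ dom ā, (P1) and (P3) give

  c_{α,j} ≼ E[ā] ⇔ c_α ≼ E[ā, j↦a] for some a ∈ Ω_j.  (1)

Applying (C4) and (1) to ∃x_i Zero(x_i) shows that each Ω_i is nonempty.

Declare α true at ā ∈ ∏_{i∈J(α)} Ω_i when c_α ≼ E[ā]. If c_{¬α} ≼ E[ā], then α is false at ā, by exclusion. Hence (C4), with y = E[ā], gives all clauses of Φ. Together with (1), it also gives the totality axioms. Let 𝔐 and val be given by Lemma 5.

**Step 2: 𝔐 is standard.** Fix i < k. For b ∈ Ω_k, put

  Λ(b) = {a ∈ Ω : ℓ_i ≼ E[i↦a, k↦b]} = {a ∈ Ω_i : val b ≤ val a ≤ 2·val b}.

We claim that if Λ(b) is infinite, it contains every free position other than b.

Suppose it omits such a position. Then ℓ_i is not below Y = E[k↦b] ⊕ S_i. Also Out_k(Y) fails. By (C5), Y bounds both p_i and q_i, or it bounds w_i. In the first case, let U and U′ be images of p_i and q_i in Y. In the second, let U = U′ be an image of w_i. By (C1), U ∩ U′ ∩ E is finite.

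Take a ≠ b outside this finite set. The natural quotient map Y → E[i↦a, k↦b] at most identifies o_i with the point a of E. It is therefore injective on U or on U′. So E[i↦a, k↦b] bounds one of p_i, q_i, w_i, and by exclusion it does not bound ℓ_i. Thus Λ(b) is finite, proving the claim.

It follows that any two infinite sets Λ(b) and Λ(b′) intersect. If m ∈ 𝔐 were nonstandard, the intervals [m, 2m] and [2m+1, 4m+2] would give two disjoint infinite such sets. So 𝔐 is standard, and R has its intended meaning.

Moreover, all but finitely many fibres of val: Ω_i → ω are finite. Indeed, suppose the fibre over m is infinite. Then Λ(b) is infinite when val b = m, so Λ(b′) is finite whenever val b′ > 2m.

**Step 3: comparable placements have equal values.** We show that for a, a′ ∈ Ω_i,

  E[i↦a] ≼ E[i↦a′] ⇒ val a = val a′.  (2)

Use induction on val a, simultaneously for all i. If val a = 0, the test c_{Zero(x_i)} gives val a′ = 0.

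Otherwise choose j ≠ i and b ∈ Ω_j with val b = val a − 1. By (P3), there is b′ with

  E[i↦a, j↦b] ≼ E[i↦a′, j↦b′].

The test c_{Suc(x_j,x_i)} is below the left side, hence below the right. So b′ ∈ Ω_j and val a′ = val b′ + 1. By (P1), E[j↦b] ≼ E[j↦b′]. Induction gives val b = val b′, proving (2).

**Step 4: the quantifiers.** Let j < n and ā ∈ Ω₁×…×Ω_{j−1}. We claim:

* (i) If Step_j(E[ā], Y), then Y ≈ E[ā, j↦a] for some a ∈ Ω_j.
* (ii) For almost all m, some a ∈ Ω_j with val a = m satisfies Step_j(E[ā], E[ā, j↦a]).

Part (i) follows from (P2) and minimality.

For (ii), take m whose fibre is finite. Choose a in that fibre so that E[ā, j↦a] is ≼-minimal among the finitely many choices. Suppose E[ā], S_j ≼ Y ≼ E[ā, j↦a]. By (P2), some E[ā, j↦a′] lies below Y. Since Out_j is upward closed, a′ ∈ Ω_j. By (P1) and (2), val a′ = m. The choice of a now gives E[ā, j↦a] ≼ Y, proving (ii).

For ā ∈ Ω₁×…×Ωₙ₋₁, (P2) and (1) show that Θ(E[ā]) holds exactly when θ(val ā) holds. Now use downward induction on j, with (i), (ii) and padding. It shows that Γ_j(E[ā]) holds exactly when σ, with its first j quantifiers removed, holds at val ā. The case j = 0 is the proposition. ∎

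## 6. Codes exist

**Proposition 7.** *Let S₁,…,S_k be pairwise orthogonal atoms that are markers, with degrees s₁,…,s_k. There are dark values for the remaining variables that satisfy* Code *in* **Ceers**/I, *and hence in 𝒫.*

By Lemma 4, choose the following atoms, orthogonal to each other and to the S_i:

* T_i, for i ≤ k, with one essential point;
* H_λ, for each literal λ, with essential points h_i indexed by i ∈ J(λ);
* A_i and A′_i, for i < k, with domain ω and all points essential.

The isolated classes of T_i and H_λ are taken to be finite sets. Fix representatives of their essential points.

### Construction of E

Let B be as in (F3). Start with an element called the *dump* and with *vertices* (i,r), for 1 ≤ i ≤ k and r ∈ ω. The vertex (i,r) has *sort* i. If r enters B, identify (i,r) with the dump. If r ∉ B, call (i,r) *live*. Let ⟨i,0⟩, ⟨i,1⟩, … list the live vertices of sort i in order.

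A *plan* is a triple (X, c̄, v̄). Here X is one of T_i, H_λ, A_i, A′_i, the tuple c̄ consists of distinct elements of the domain of X, and v̄ is an equally long tuple of distinct vertices. If X = T_i, these vertices must have sort i. The *wanted* plans are:

1. T_i, with its essential point matched to ⟨i,a⟩, for any a.
2. H_λ, with each h_i matched to ⟨i,a_i⟩, whenever 𝔑 ⊨ λ(ā).
3. A_i or A′_i, with the least representatives of its first b+2 classes matched in order to ⟨k,b⟩, ⟨i,b⟩, ⟨i,b+1⟩, …, ⟨i,2b⟩, for any b. In particular, 0 is matched to ⟨k,b⟩.

The set of wanted plans is ∅″-computable, hence Σ⁰₃. So there is a computable g such that a plan ρ is wanted exactly when W_{g(ρ,t)} is infinite for some t.

Effectively list all pairs (ρ,t), each infinitely often. Assign the r-th pair to every m ∈ [3^r, 3^{r+1}). By (F3), each of these intervals contains a number outside B.

For each m ≥ 1, with assigned pair (ρ,t) and ρ = (X, c̄, v̄), build *cell m* on fresh elements. Fix increasing finite equivalence relations X_s with union X, whose domains contain c̄. The cell begins as a copy of c̄. These elements, its *ports*, are identified with the corresponding vertices of v̄. At stage s, enlarge the cell to a copy of X_s provided that:

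* W_{g(ρ,t)} receives a new element;
* m ∉ B_s, and no vertex of v̄ has been identified with the dump;
* the entries of c̄ are pairwise X_s-inequivalent.

If m enters B, identify with the dump every class of the cell that contains no port. Let E be the ceer generated by the cells and these identifications.

Each class of a cell is directly attached to at most one vertex or to the dump, and never to both. So the dump and the live vertices represent distinct points of E, which we call *base points*. Every other point is a class of a single cell whose index is outside B.

Call a cell *complete* if it is enlarged infinitely often. A complete cell has a wanted plan and is an embedded copy of its atom, with base points exactly v̄. Every other cell is finite. Every wanted plan has infinitely many complete cells, and distinct complete cells meet only in vertices.

**Lemma 8.** *E is dark. If X is one of the chosen atoms, including the S_i, then every X ⇢ E maps almost all of X into one complete X-cell. It maps the essential points of X onto those of that cell. In particular, S_i ⊥ E.*

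*Proof.* Suppose W is an infinite c.e. transversal. Discard its element equivalent to the dump, if there is one. The set of r such that some (i,r) is equivalent to a member of W is c.e. and disjoint from B, hence finite. So we may discard all members of W lying in base points. The cell indices of the remaining members also form a c.e. set disjoint from B. One cell therefore contains infinitely many members of W. This contradicts the darkness of atoms.

Now let f: X ⇢ E. The preimage of the base points is a c.e. subset, so it is finite or cofinite. If it were cofinite, searching for a vertex equivalent to f(x) would give a function violating (∗). So it is finite.

The index of the cell containing f(x) is then constant on each of almost all classes. By (∗), almost all of X goes into one cell. That cell is complete, and by orthogonality its atom is X. Lemma 1(a) gives the assertion about essential points. There are no S_i-cells, so S_i ⊥ E. ∎

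### The other parameters

Let N_i be the c.e. subset of E generated by the dump, the vertices of sort i, and all T_i-cells. Its non-base points are finite sets, hence isolated. Let Ĥ_λ be H_λ with T_i attached at h_i for each i ∈ J(λ). Take the degrees of the following ceers:

* e = E and d_i = S_i ⊕ S_i.
* v_i is T_i with S_i attached at its essential point.
* u_i = N_i ⊕ S_i, and u′_i is N_i with S_i attached at the dump.
* c_λ is Ĥ_λ with S_i attached at h_i for each i ∈ J(λ).
* c_{α,j} is defined like c_α, but without attaching S_j.
* p_i = (A_i with S_k attached at [0]) ⊕ S_i, and q_i is defined likewise from A′_i.
* w_i is S_k with S_i attached at o_k.

The z_π are defined in the proof of (C3). Each is a finite union of c.e. subsets that are single points or copies of c.e. subsets of E. Thus all parameters are dark.

### Verification

**(C1).** The orthogonality assertions follow from Lemma 8 and the choice of atoms. Clearly v_i ≼ c_λ for i ∈ J(λ). Thinness gives S_i ⊕ S_i ⋠ S_i.

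An infinite common lower bound of p_i, q_i and E would have an infinite c.e. subset embedding in A_i, S_i or S_k. This is impossible, because A_i ⊥ q_i and S_i, S_k ⊥ E.

**(C2).** Suppose c_{α,j}, S_j ≼ Y ≼ c_α. The ceer c_α is a finite union of pairwise orthogonal atoms X, each of which is below Y. By orthogonality and thinness, the image of each composite X ⇢ Y ⇢ c_α contains almost all of X. So the image of Y is cofinite in c_α. Hence c_α ≼ Y.

**(C4).** The conclusions are upward closed in y, so by (P2) it suffices to check y = E[ā].

Suppose some a_i is not a live vertex of sort i. If it is the dump, then u′_i ≼ E[ā]. Otherwise it is isolated in N_i or lies outside N_i, and u_i ≼ E[ā]. In both cases Out_i holds.

In the remaining case, ā names a tuple in 𝔑. Since 𝔑 ⊨ Φ, the complete cells supply the required copy of c_λ or c_{α,j}.

**(C5).** As above, we may assume y = E[ā] and a_k = ⟨k,b⟩. If a_i = a_k, then w_i ≼ y. If a_i = ⟨i,a⟩ with b ≤ a ≤ 2b, then ℓ_i ≼ y.

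Otherwise a_i is not a vertex of the wanted A_i-plan for b. So some complete cell for that plan avoids a_i, which gives p_i ≼ y. Likewise q_i ≼ y.

**(C3).** Let Y bound an excluded pair π = (t,t′), and suppose Y bounds no S_j ⊕ S_j.

Any two almost embeddings S_j ⇢ Y agree at o_j. If their images have infinite intersection, this follows from Lemma 1(a). If the intersection is finite and they disagree at o_j, deleting finitely many isolated points makes the images disjoint. That gives S_j ⊕ S_j ≼ Y, contrary to assumption.

For π = (w_i, ℓ_i), no such Y exists: o_i and o_k coincide in w_i but are distinct in ℓ_i. For this pair we may therefore use the same z_π as for (p_i, ℓ_i).

In every other case, t contains a ceer X with the markers S_j attached at distinct points ξ_j. The test t′ is a ceer H with the same markers attached at its essential points h_j. The cases are as follows, where ∗ is a new isolated point.

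| π | X | Marked points of X | H |
|---|---|---|---|
| (u_i, v_i) | N_i ⊕ {∗} | ξ_i = ∗ | T_i |
| (u′_i, v_i) | N_i | ξ_i = dump | T_i |
| (c_α, c_{¬α}) | H_α | its essential points | Ĥ_{¬α} |
| (p_i, ℓ_i) | A_i ⊕ {∗} | ξ_k = [0], ξ_i = ∗ | Ĥ_{L(x_i,x_k)} |
| (q_i, ℓ_i) | A′_i ⊕ {∗} | ξ_k = [0], ξ_i = ∗ | Ĥ_{L(x_i,x_k)} |

Define z_π from X ⊕ H by identifying each ξ_j with h_j.

*We show z_π ≼ Y.* Almost embeddings of t and t′ restrict to f: X ⇢ Y and f′: H ⇢ Y. By the agreement on markers, f(ξ_j) = f′(h_j) for each j.

The images of f and f′ have finite intersection. In the last three rows this follows from orthogonality. In the first two, an infinite intersection would give an almost embedding T_i ⇢ X sending the essential point to ξ_i. That is impossible for the isolated point ∗, and impossible for the dump by Lemma 8.

Delete the finitely many isolated points of H mapped into the intersection. Then f and f′ combine to an almost embedding of z_π into Y.

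*We show z_π ⋠ E.* Suppose f: z_π ⇢ E. We apply Lemma 8 to the atoms contained in z_π.

In the first two rows, let V be the set of live vertices of sort i. Each point of V ∪ {ξ_i} is the essential point of a copy of T_i in z_π. So f maps V ∪ {ξ_i} injectively into V. Since ξ_i ∉ V, the sequence f(ξ_i), f²(ξ_i), … gives an infinite c.e. transversal of E. This contradicts darkness.

In the third row, the images of the ξ_j form the vertex set of a complete H_α-cell and also of a complete H_{¬α}-cell. This set has one vertex of each sort in J(α), so it determines a single tuple in 𝔑. That tuple satisfies both α and ¬α, a contradiction.

In the fourth row, the attached copies of T_i and T_k force f(h_i) = ⟨i,a⟩ and f(h_k) = ⟨k,b⟩ for some a and b. The copy of H_{L(x_i,x_k)} gives b ≤ a ≤ 2b. All points of A_i are essential, so f maps A_i onto a complete A_i-cell containing ⟨k,b⟩. By its plan, that cell also contains ⟨i,a⟩. Since h_i = ∗ lies outside A_i, this contradicts injectivity. The fifth row is identical.

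This proves Proposition 7. ∎

## 7. Proof of the theorem

**Upper bounds.** On indices of ceers, ≤ and ≼ are Σ⁰₃, and darkness is Π⁰₃. So the domain and all quantifier-free relations of D are decidable in ∅‴. Hence Thₙ(D) is Σ⁰ₙ₊₃.

Every finite poset embeds in D by p ↦ ⨁_{q≤p} X_q, where the X_q are pairwise orthogonal atoms. So an existential sentence with r ≥ 1 variables holds in D exactly when it holds in some poset with at most r elements. This decides Th₁(D).

**Hardness modulo I.** Let Ψ(s̄) be Code ∧ Γ₀(e), with all variables other than s̄ = (s₁,…,s_k) existentially quantified. Let σ* say:

> There are 2k distinct minimal nonzero degrees s̄, s̄′, any two of which form a two-bound pair, such that Ψ(s̄) and Ψ(s̄′).

Minimality is universal, the two-bound property is Σ₂, and Ψ is Σₙ. The constant 0 can be replaced by an existentially quantified least element. So σ* is a Σₙ sentence, computed uniformly from n and σ.

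If σ is true, choose 2k pairwise orthogonal atoms with one essential point each. Lemma 3 and Propositions 7 and 6 show that 𝒫 ⊨ σ*.

Conversely, suppose 𝒫 ⊨ σ*. By Lemma 3, at least one of the tuples s̄, s̄′ consists entirely of degrees of markers. Proposition 6 then shows that σ is true.

This proves hardness for **Ceers**/I and for **Dark**/I ∪ {0}. To remove 0, split each quantifier into the case 0 and the nonzero case, and evaluate the atomic formulas involving 0. This preserves Σₙ and gives hardness for **Dark**/I.

**Hardness for Ceers and Dark.** We give a universal definition of ≈, using three observations.

1. *If X ≼ Y, then X ≤ Y or Y ≤ X.* Suppose an almost embedding omits r points of X. If its image omits at least r points of Y, extend it to an embedding of X. Otherwise extend its inverse to an embedding of Y. Consequently, ≈-equivalent ceers are ≤-comparable with the same ceers. Also, ≤ and ≼ agree on ≈-inequivalent pairs.

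2. *If X is non-universal and X ⋠ Y, some ceer above Y is ≤-incomparable with X.* Choose A ≰ X by (F1). Then A ⊥ X, so Y ⊕ A works. It is dark if Y is dark.

3. *If X is universal and X ≼ Y, then Y is universal.* We have X ⊕ Id ≼ Y. The image of Id provides room for the finitely many omitted points of X, so X ≤ Y.

Let 1 be the greatest element of **Ceers**. By these observations, x ≈ y is defined by the universal formula

  (x = 1 ↔ y = 1) ∧ ∀w (w is comparable with x ↔ w is comparable with y).

In **Dark**, omit the first conjunct.

We now translate formulas χ(x̄) about the quotient into formulas χ°(x̄) that are correct on pairwise ≈-inequivalent tuples. Leave quantifier-free formulas unchanged, as observation 1 permits. Put

  (∃y χ)° = ⋁_i χ(x̄,x_i)° ∨ ∃y (⋀_i y ≉ x_i ∧ χ°),

  (∀y χ)° = ⋀_i χ(x̄,x_i)° ∧ ∀y (⋁_i y ≈ x_i ∨ χ°).

Since ≈ is universal and ≉ is existential, this translation preserves Σ_m and Π_m for every m ≥ 1. Replacing 1 by an existentially quantified greatest element preserves Σₙ for n ≥ 2. Therefore

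  Thₙ(**Ceers**/I) ≤_m Thₙ(**Ceers**) and Thₙ(**Dark**/I) ≤_m Thₙ(**Dark**),

uniformly in n ≥ 2. This completes the proof. ∎
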